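\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}

\renewcommand\a{\alpha}
\newcommand\A{{\mathcal A}}
\newcommand\CC{{\mathcal C}}
\newcommand\E{{\mathcal E}}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\oo{\omega}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\z{\sigma}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Lie-B\"acklund theorem for class $\oo=1$: a short proof]
{Lie-B\"acklund theorem for Lie class $\oo=1$ systems:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov's generalized Lie-B\"acklund theorem identifies the contact symmetries of a
sufficiently non-degenerate scalar system of Lie class $\oo=1$ with the symmetries of a
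rank 2 distribution. We show by explicit examples that it is false under its original
hypotheses. It becomes true when one of them is shifted by one jet order, and another
can then be dropped. The proof is a short computation with generating functions, the same
for any number of independent variables. It covers the model systems to which the theorem
was applied.
\end{abstract}

\maketitle

\section*{Introduction}

Let $J^k$ be the space of $k$-jets of functions of $n$ variables. By the theorem of Lie and
B\"acklund, a vector field on $J^k$ that preserves the Cartan distribution $\CC_k$ is the
prolongation of a contact field on $J^1$. A differential equation $\E\subset J^k$ has two
kinds of symmetries. The external ones are the prolonged contact fields tangent to $\E$; they
form the Lie algebra $\Sym(\E)$. The internal ones are the fields on $\E$ that preserve
$\CC_\E=\CC_k\cap T\E$. For broad classes of equations the two notions agree \cite{KLV,AKO}.

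They disagree for compatible systems of Lie class $\oo=1$, those whose general solution
involves one function of one variable. Such a system has a distribution $\Pi$ of Cauchy
characteristics, and every section of $\Pi$ is an internal symmetry. The quotient by $\Pi$ is a
manifold $M$ with a rank 2 distribution $\Delta$, called the reduction \cite{K2}. The natural
question is whether the homomorphism
\begin{equation}\label{LB}
\Sym(\E)\to\Sym(M,\Delta)
\end{equation}
is bijective.

For involutive systems of the second order the answer is positive, by Cartan \cite{C} in the
plane and by Yamaguchi \cite{Y} in any dimension. For arbitrary order, Theorem 1 of Kruglikov
\cite{K} gives a positive answer whenever all equations have order greater than 1 and $\E$ is
\emph{sufficiently non-degenerate}, that is, satisfies three conditions $(N)$, $(R_+)$, $(G)$.
The argument there rebuilds $\E$ from $(M,\Delta)$ as a tower of prolongations.

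Our aim is a simpler proof. We cannot give one for the statement exactly as it stands in
\cite{K}, because that statement is false (Theorem \ref{T3}). We prove the following.

\begin{theorem}\label{T1}
Let $\E\subset J^k$ be a compatible scalar system of Lie class $\oo=1$ with all equations of
order greater than 1. Then \eqref{LB} is injective. If $\E$ has the descent property, then
\eqref{LB} is an isomorphism.
\end{theorem}

The descent property means that a function on $\E$ must have order at most 1 if it and its total
derivatives up to order $k-2$ all have order less than $k$. It is automatic for $k=2$. The
precise definition, and the conditions of \cite{K}, are given in Section \ref{S4}.

Condition $(N)$ attaches to $\E$ an integer $s\ge3$. Condition $(G)$, which makes sense for
$s\le k+1$, asks a certain distribution to generate $\CC_1$ in $k-s+1$ steps. In the absence of
equations of low order, \cite{K} states it in a simpler form $(G')$. Let $(G_2)$ be the
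condition that the same distribution generate $\CC_2$ in $k-s$ steps.

\begin{theorem}\label{T2}
Conditions $(N)$ and $(G_2)$ imply the descent property, so that \eqref{LB} is an isomorphism.
In particular, the theorem of \cite{K} is true, even without $(R_+)$, whenever $s\le k$ and
$(G)$ holds in the form $(G')$.
\end{theorem}

\begin{theorem}\label{T3}
Near a generic point, the system
\begin{equation}\label{ex}
\begin{aligned}
u_{xy}&=\tfrac12u_{xx}^2+\tfrac13y\,u_{xx}^3,\\
u_{yyy}&=(u_{xx}+y\,u_{xx}^2)^3u_{xxx}+\tfrac34u_{xx}^4+\tfrac35y\,u_{xx}^5
\end{aligned}
\end{equation}
is compatible, has class $\oo=1$, and satisfies $(N)$, $(R_+)$, $(G)$ and $(G')$. Nevertheless
$\dim\Sym(\E)<\dim\Sym(M,\Delta)<\infty$.
\end{theorem}

In this example $s=k+1$. Section \ref{S7} has a second counterexample, with $s=k$, which
satisfies $(G)$ but not $(G')$. So neither restriction in the last sentence of Theorem \ref{T2}
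can be removed. The applications made in \cite{K} are unaffected, as we check in Section
\ref{S6}. We do not prove the companion statement \cite[Theorem 2]{K} on the equivalence of
two systems. We obtain only its linearization, for which the descent property is necessary
and sufficient (Proposition \ref{P1}).

The idea of lowering the order of the generating function is due to Anderson, Kamran and Olver
\cite{AKO}, who used a descent property to show that internal symmetries are generalized
symmetries of the first order. We adapt their idea, and borrow their term, for systems of mixed
order with Cauchy characteristics. None of the arguments of \cite{K} is used.

\section{Internal and external symmetries}\label{S1}

All objects are smooth germs at a point of the equation. We use coordinates $x^i,u_\z$ on $J^k$,
where $|\z|\le k$, and write $\z+i$ for the multi-index $\z$ with its $i$-th entry raised by one.
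The distribution $\CC_k$ is annihilated by the forms
$\theta_\z=du_\z-\sum_iu_{\z+i}\,dx^i$, $|\z|<k$. We put $\theta=du-\sum_iu_i\,dx^i$. Then
\begin{equation}\label{dth}
d\theta_\z=\sum_idx^i\wedge du_{\z+i},\qquad
d\theta_\z=\sum_idx^i\wedge\theta_{\z+i}\ \text{ if }|\z|\le k-2.
\end{equation}
Each $f\in C^\infty(J^1)$ determines a unique prolonged contact field $X_f$ with
$\theta(X_f)=f$, and these are all the symmetries of $\CC_k$ \cite{KLV}.

A system is a submanifold $\E\subset J^k$, $k\ge2$, whose projections to the lower jet spaces
have constant rank. Their images are denoted by $\E_j\subset J^j$. Compatible means formally
integrable. The absence of equations of order at most 1 means that $\E\to J^1$ is a submersion,
so $C^\infty(J^1)\subset C^\infty(\E)$. On $\E$ we write $\CC_j$ for the common kernel of the
forms $\theta_\z$ with $|\z|<j$.

Call a section $X$ of $TJ^k|_\E$ \emph{admissible} if
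\begin{equation}\label{adm}
Y\bigl(\theta_\z(X)\bigr)+d\theta_\z(X,Y)=0\qquad\text{for all }Y\in\CC_\E,\ |\z|<k.
\end{equation}
By Cartan's formula the left side is $(L_X\theta_\z)(Y)$, for any extension of $X$. Hence the
internal symmetries are the admissible fields tangent to $\E$, and $X_f|_\E$ is admissible for
every $f$, whether tangent or not. Admissible fields form a vector space. They are the
first-order displacements of $\E$ in $J^k$ that keep its internal geometry. We call $\theta(X)$
the \emph{generating function} of $X$.

\section{Systems of class $\oo=1$ and their reduction}\label{S2}

As in \cite{K}, the system is taken prolonged to involution. Class $\oo=1$ then means that the
symbol $g_k=\ker(T\E\to TJ^{k-1})$ is the line spanned by the $k$-th power of the
characteristic covector $\ka=\sum\ka_i\,dx^i$. After renumbering the variables we may take
$\ka_1=1$. Thus $g_k$ is spanned by the field
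$$
v=\sum_{|\z|=k}\ka^\z\,\p_{u_\z}.
$$
By compatibility the first prolongation $\E^{(1)}\to\E$ has a section. It gives total
derivatives $D_1,\dots,D_n$ tangent to $\E$, with $D_ix^j=\delta_i^j$ and with
$D_iu_\z=u_{\z+i}$ and $D_iu_{\z+j}=D_ju_{\z+i}$ for $|\z|<k$. Therefore
$\CC_\E=\langle D_1,\dots,D_n,v\rangle$ and
\begin{equation}\label{fr}
[D_i,D_j]\in\langle v\rangle,\qquad d\theta_\z(D_i,D_j)=0,\qquad
d\theta_\z(D_i,v)=v(u_{\z+i}).
\end{equation}

The Cauchy characteristics are the vectors $Z\in\CC_\E$ with $d\theta_\z(Z,\CC_\E)=0$ for all
$|\z|<k$. By \eqref{fr} they form the distribution $\Pi=\langle D_i-\ka_iD_1:i>1\rangle$.
As usual, $\Pi$ is integrable and $\CC_\E$ is the pull-back of a distribution $\Delta$ on the
local leaf space $M$. Internal symmetries preserve $\Pi$ and so project to symmetries of
$\Delta$; this defines \eqref{LB}. Those that project to zero are the sections of $\Pi$. Every
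symmetry of $\Delta$ lifts to an internal symmetry, since locally $\E=M\times\R^{n-1}$.

\section{An example of class $\oo=1$}\label{S3}

We now compute the internal geometry of \eqref{ex}. Write $p=u_x$, $q=u_y$, $r=u_{xx}$,
$\a=u_{xxx}$, and
\begin{gather*}
F=\tfrac12r^2+\tfrac13yr^3,\qquad a=r+yr^2,\qquad B=\tfrac13r^3,\\
C=\tfrac14r^4+\tfrac15yr^5,\qquad E=\tfrac13r^3+\tfrac12yr^4+\tfrac15y^2r^5,
\end{gather*}
so that $F_r=a$, $F_y=B$, $C_r=ar^2$, $E_r=a^2$, $E_y=2C$. Together with the derivatives of its
first equation, the system is
$$
u_{xy}=F,\qquad u_{xxy}=a\a,\qquad u_{xyy}=a^2\a+B,\qquad u_{yyy}=a^3\a+3C.
$$
This is a submanifold $\E\subset J^3$ with coordinates $x,y,u,p,q,r,\a$ and $w=u_{yy}-E$.
Its symbol is spanned by $v=\p_\a$, with $\ka=dx+a\,dy$. We work where $\a\ne0$ and
$a_r=1+2yr\ne0$. The distribution $\CC_\E$ is annihilated by
\begin{gather*}
\theta=du-p\,dx-q\,dy,\qquad \theta_p=dp-r\,dx-F\,dy,\\
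\theta_q=dq-F\,dx-(w+E)\,dy,\\
\theta_r=dr-\a\,(dx+a\,dy),\qquad \theta_w=dw-B\,dx-C\,dy.
\end{gather*}
Introduce the fields
\begin{gather*}
P=\p_x+p\,\p_u+r\,\p_p+F\p_q+B\p_w,\\
Q=\p_y+q\,\p_u+F\p_p+(w+E)\,\p_q+C\p_w,\\
e_1=[\p_r,P]=\p_p+a\,\p_q+r^2\p_w,\\
e_2=[\p_r,e_1]=(1+2yr)\,\p_q+2r\,\p_w,\qquad e_3=[\p_r,e_2]=2y\,\p_q+2\,\p_w.
\end{gather*}
Then $\langle e_2,e_3\rangle=\langle\p_q,\p_w\rangle$, and
$$
[P,Q]=0,\qquad[\p_r,Q]=a\,e_1,\qquad[e_1,P]=\p_u,\qquad[e_1,Q]=a\,\p_u.
$$

The fields $D_1=P+\a\,\p_r$ and $D_2=Q+a\a\,\p_r+a_r\a^2\p_\a$ lie in $\CC_\E$ and satisfy
$[D_1,D_2]=a_{rr}\a^3\p_\a\in\langle v\rangle$. So they define a section of $\E^{(1)}\to\E$.
A symbol $\langle\ka^k\rangle$ is involutive, with one-dimensional prolongations. A system with
involutive symbol, whose first prolongation is a bundle over it, is formally integrable
\cite{G}. Hence $\E$ is compatible, of class $\oo=1$. Its Cauchy characteristic is
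$$
\xi=Q-aP+a_r\a^2\p_\a,\qquad\text{and}\qquad[\p_r,\xi]\equiv-a_rP\pmod{\p_\a}.
$$
The successive derived distributions of $\hat\nabla_1=\CC_\E$ are
\begin{equation}\label{flag}
\begin{gathered}
\hat\nabla_2=\langle P,Q,\p_r,\p_\a\rangle,\qquad\hat\nabla_3=\hat\nabla_2+\langle e_1\rangle,\\
\hat\nabla_4=\hat\nabla_3+\langle\p_u,e_2\rangle,\qquad\hat\nabla_5=T\E.
\end{gathered}
\end{equation}

Finally, consider the field
\begin{multline}\label{X}
X=-r^2\p_x+(w-pr^2)\,\p_u-\tfrac23r^3\p_p\\
-\bigl(\tfrac14r^4+\tfrac2{15}yr^5\bigr)\p_q-\tfrac2{15}r^5\p_w+2r\a^2\p_\a.
\end{multline}
It annihilates $y$ and $r$, and hence $F,a,B,C,E$. Differentiating the five forms gives
$$
L_X\theta=\theta_w-r^2\theta_p,\qquad L_X\theta_p=L_X\theta_q=L_X\theta_w=0,\qquad
L_X\theta_r=2r\a\,\theta_r.
$$
So $X$ is an internal symmetry. Its generating function $\theta(X)=w=u_{yy}-E$ is not a
function on $J^1$.

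\section{Non-degeneracy and descent}\label{S4}

We first recall the hypotheses of \cite{K}. The bracket of two distributions is understood to
contain both of them. Put $\hat\nabla_1=\CC_\E$ and
$\hat\nabla_{i+1}=[\hat\nabla_i,\hat\nabla_i]$. Condition $(N)$ says that $\Delta$ is not
Goursat: there is a first index $s\ge3$ at which the rank of $\hat\nabla_s$ exceeds that of
$\hat\nabla_{s-1}$ by 2.

Let $\upsilon\subset\hat\nabla_{s-2}$ consist of the vertical vectors, those that annihilate all
$x^i$. Condition $(R_+)$ asks for a flag
$\CC_\E=\Pi_{-1}\supset\Pi=\Pi_0\supset\dots\supset\Pi_{n-2}$, in which $\Pi_i$ has rank $n-1-i$
for $i\ge0$, such that
$$
[\Pi_i,\upsilon]=\Pi_{i-1}+\upsilon,\qquad0\le i\le n-2.\leqno(R_+)
$$
For $n=2$ this reads $[\Pi,\upsilon]=\hat\nabla_{s-2}$.

Let $L$ be the smallest distribution that contains $\hat\nabla_{s-1}$ and is stable under
brackets with $\upsilon$. Put $L^{(0)}=L$ and $L^{(j+1)}=[L^{(j)},L^{(j)}]$. The last condition of
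\cite{K} is
$$
L^{(k-s+1)}=\CC_1.\leqno(G)
$$
Its simpler form, for the case when all equations have order greater than $k-s+2$, is
$$
L=\CC_{k-s+2}.\leqno(G')
$$
Our replacement is the same condition one order higher:
$$
s\le k\quad\text{and}\quad L^{(k-s)}=\CC_2.\leqno(G_2)
$$

What the proof uses is weaker, and involves none of these flags.

\begin{dfn}
Let $\A$ be the space of functions $f$ on $\E$ such that
$$
v(D_{i_1}\cdots D_{i_j}f)=0\qquad\text{for }0\le j\le k-2\text{ and all }i_1,\dots,i_j.
$$
The system has the \emph{descent property} if $\A=C^\infty(J^1)$.
\end{dfn}

The inclusion $C^\infty(J^1)\subset\A$ always holds. The fields $D_i$ are unique modulo $v$, so
$\A$ does not depend on their choice.

\section{Proofs of the theorems}\label{S5}

\begin{lem}\label{L}
The generating function $f$ of an admissible field $X$ belongs to $\A$. If $f=0$, then $X$ is a
section of $\Pi$.
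\end{lem}

\begin{proof}
Put $f_\z=\theta_\z(X)$ for $|\z|<k$. For $|\z|\le k-2$, by \eqref{dth}, equation \eqref{adm}
reads $Y(f_\z)=\sum_idx^i(Y)f_{\z+i}$. Taking $Y=D_i$ and $Y=v$ we get
$$
D_if_\z=f_{\z+i},\qquad vf_\z=0\qquad(|\z|\le k-2).
$$
Hence $f\in\A$.

If $f=0$, then all $f_\z$ vanish, so $X$ lies in $\CC_k$. Write
$X=\sum_ic^iD_i+\sum_{|\tau|=k}b_\tau\p_{u_\tau}$. Now \eqref{adm} says that
$d\theta_\z(X,Y)=0$. For $Y=D_j$ and $|\z|=k-1$ this gives $b_{\z+j}=0$, by \eqref{dth} and
\eqref{fr}. So $X$ lies in $\CC_\E$, and it is a Cauchy characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If an external symmetry $X_f$ projects to zero, then on $\E$ it lies in
$\Pi\subset\ker\theta$. So $f=0$, and \eqref{LB} is injective.

Given a symmetry of $\Delta$, lift it to an internal symmetry $X$. By the lemma and the descent
property, $f=\theta(X)$ is a function on $J^1$. The admissible field $X-X_f|_\E$ has zero
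generating function, so by the lemma it is a section of $\Pi$. Thus $X_f$ is tangent to $\E$ and
has the same projection as $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $f\in\A$. For $2\le l\le k$ let $V_l$ be the module of vertical vector fields on $\E$ that
annihilate $D_{i_1}\cdots D_{i_j}f$ for all $j\le l-2$. Put
$W_l=\langle D_1,\dots,D_n\rangle+V_l$. The vertical elements of $W_l$ are those of $V_l$. By
definition $v\in V_k$ and $[V_l,V_l]\subset V_l$, and for $l\ge3$ we have $V_l\subset V_{l-1}$
and $[D_i,V_l]\subset V_{l-1}$. Since $[D_i,D_j]\in\langle v\rangle$, it follows that
$$
[W_l,W_l]\subset W_{l-1},\qquad[V_l,W_{l-1}]\subset W_{l-1}\qquad(l\ge3).
$$
Starting from $\CC_\E\subset W_k$, the first inclusion gives $\upsilon\subset V_{k-s+3}$ and
$\hat\nabla_{s-1}\subset W_{k-s+2}$. The second then gives $L\subset W_{k-s+2}$, and the first
again gives $L^{(k-s)}\subset W_2$. So $\CC_2\subset W_2$ by $(G_2)$. A field tangent to the
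fibres of $\E\to J^1$ is vertical and lies in $\CC_2$. It therefore belongs to $V_2$ and
annihilates $f$. Hence $f\in C^\infty(J^1)$.

If $s\le k$ and $(G')$ holds, then $\E\to J^{k-s+2}$ is a submersion. So
$[\CC_j,\CC_j]=\CC_{j-1}$ on $\E$ for $2\le j\le k-s+2$, and $(G_2)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We saw in Section \ref{S3} that $\E$ is compatible and of class $\oo=1$, with $k=3$. The flag
\eqref{flag} has ranks $3,4,5,7,8$, so $(N)$ holds with $s=4$ and
$\upsilon=\langle\p_r,\p_\a\rangle$. The formula for $[\p_r,\xi]$ gives
$[\Pi,\upsilon]=\hat\nabla_2$, which is $(R_+)$. Further,
$$
L=\hat\nabla_3+\langle e_2,e_3\rangle=\langle P,Q,\p_p,\p_q,\p_r,\p_w,\p_\a\rangle=\CC_1,
$$
which is both $(G)$ and $(G')$.

If the field \eqref{X} had the same projection as an external symmetry $X_f$, their difference
would lie in $\Pi\subset\ker\theta$. Then $w=f$ would be a function on $J^1$, which it is not.
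So the injection \eqref{LB} is not onto.

It remains to bound the dimension. On a transversal $y=\mathrm{const}$ we have
$\Delta=\langle D_1,\p_\a\rangle$. Repeated brackets with $\Delta$ add $\p_r$, then $e_1$, then
$\a e_2-\p_u$, and then $e_2$ and $\a^2e_3$. So $\Delta$ is completely non-holonomic and regular,
with ranks $2,3,4,5,7$. By \cite[Theorem 6]{K1}, a regular completely non-holonomic germ of
rank 2 has an infinite-dimensional symmetry algebra only if it is equivalent to the Cartan
distribution on some $J^m(\R,\R)$. This is excluded by $(N)$.
\end{proof}

\begin{rk}
The example locates the gap in \cite[Section 5]{K}. The construction there recovers
$\upsilon+\Pi$ from $(M,\Delta)$, while the conclusion needs $\upsilon$ itself. For the field
\eqref{X} we have $[\p_r,X]\equiv-2rP\pmod{\p_\a}$. So the lift $\tilde X=X-2r\,a_r^{-1}\xi$
satisfies $[\p_r,\tilde X]\equiv-2a_r^{-2}\xi\pmod{\p_\a}$ and
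$[\p_\a,\tilde X]\in\langle\p_\a\rangle$. It preserves $\upsilon+\Pi$ but not $\upsilon$.
\end{rk}

The next statement is not needed above. It shows that descent is exactly the condition under
which $\E$ is determined by its reduction to first order.

\begin{prop}\label{P1}
The descent property holds if and only if every admissible field is the sum of a field
$X_f|_\E$ and a section of $\Pi$.
\end{prop}

\begin{proof}
By Lemma \ref{L} it suffices to show that every $f\in\A$ is the generating function of an
admissible field. Since $[D_i,D_j]\in\langle v\rangle$, the total derivatives $f_\z=D_\z f$ with
$|\z|\le k$ do not depend on the order of differentiation. The field $[v,D_i]-\ka_i[v,D_1]$
annihilates all functions on $J^{k-1}$, so it is a multiple of $v$. Applying it to $f_\tau$ with
$|\tau|=k-2$ gives $vf_{\tau+i}=\ka_i\,vf_{\tau+1}$. Hence $vf_\z=c\,\ka^\z$ for $|\z|=k-1$,
where $c=v(D_1^{k-1}f)$. By \eqref{dth} and \eqref{fr}, the field
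$X=\sum_{|\z|\le k}f_\z\p_{u_\z}-cD_1$ satisfies \eqref{adm}, and $\theta(X)=f$.
\end{proof}

\section{Application}\label{S6}

Descent can often be read off from the symbols $g_j=\ker(T\E_j\to TJ^{j-1})$.

\begin{prop}\label{P2}
Suppose that, for $2\le j<k$, the space $g_j$ at each point $z\in\E_j$ is spanned by the powers
$\ka^j$ taken at the points of any non-empty open part of the fibre of $\E$ over $z$. Then $\E$
has the descent property.
\end{prop}

\begin{proof}
Suppose that $f\in\A$ is a function on $\E_j$, where $2\le j\le k$, and extend it to $J^j$. Then
$$
0=v(D_1^{k-j}f)=\sum_{|\z|=j}\ka^\z\,\frac{\p f}{\p u_\z}.
$$
So $df$ vanishes on $g_j$, and $f$ is a function on $\E_{j-1}$. Apply this for $j=k,\dots,2$.
\end{proof}

This covers involutive second-order systems of class $\oo=1$ and their prolongations, for which
$g_j=\langle\ka^j\rangle$. It also covers the systems
$$
u_\z=\frac{\la^{m\cdot\z+1}}{m\cdot\z+1},\qquad|\z|=k,\qquad m=(0,m_2,\dots,m_n),
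$$
with parameter $\la$, provided that the numbers $m\cdot\tau$, $|\tau|=k-1$, are pairwise
different. Indeed, here $\ka_i=\la^{m_i}$, and different powers of $\la$ are linearly independent
on any interval. These include the models $\E_k$ and $\mathcal F_k$ behind Sections 6 and 7 of
\cite{K}, and the non-degenerate examples of its Section 8.

That section also treats two degenerate third-order systems in $x,y,z$ with
$\ka=dx+\la\,dy$. The one containing $u_{xz}=u_{yz}=u_{zz}=0$ satisfies Proposition \ref{P2},
which explains why \eqref{LB} was found to be bijective for it. For the one of pure order 3,
where \eqref{LB} was found not to be onto, $u_{zz}\in\A$ and descent fails.

\section{A counterexample with $n>2$ independent variables}\label{S7}

System \eqref{ex} was found by restricting a second-order system in $x,y,z$ to the surface
$z=y^2/2$, with $w=u_z$. The same device gives a counterexample of pure order.

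On $\R^{21}$ with coordinates $x_i,u,u_i,w_l,\la$, where $0\le i\le4$ and $0\le l\le8$, take the
commuting fields
$$
T_i=\p_{x_i}+u_i\,\p_u+\sum_{j=0}^4w_{i+j}\,\p_{u_j}
+\sum_{l=0}^8\frac{\la^{i+l+1}}{i+l+1}\,\p_{w_l}.
$$
They satisfy $[\p_\la,T_i]=\la^ie$, where $e=\sum_l\la^l\p_{w_l}$. Let $\E$ be the hypersurface
$x_2=h$, where $h=x_1x_3$, near a point with $x=0$ and $\la=1$. Let $b,c$ run over $\{0,1,3,4\}$,
and write $h_b,h_{bc}$ for the partial derivatives of $h$. The fields $D_b=T_b+h_bT_2$ are tangent
to $\E$ and commute, and $[\p_\la,D_b]=\ka_be$ with $\ka_b=\la^b+h_b\la^2$.

At $x=0$ we have $D_bu=u_b$ and $D_bD_cu=w_{b+c}+h_{bc}u_2$. The sums $b+c$ take all values from
0 to 8, and $u_2=D_1D_3u-D_0D_4u$ there. So $x_b$, $\la$ and the $D_\z u$ with $|\z|\le2$ are
coordinates on $\E$. Moreover $\p_\la D_\z u=\ka^\z$ for $|\z|=3$. Hence the functions $x_b$ and
$D_\z u$, $|\z|\le3$, embed $\E$ in $J^3(\R^4,\R)$ as a system of pure order 3, with $v=\p_\la$
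and total derivatives $D_b$. As in Section \ref{S3}, it is compatible and of class $\oo=1$.

We check the three conditions. First, $\hat\nabla_2=\CC_\E+\langle e\rangle$, and $\hat\nabla_3$
contains the two new fields $[\p_\la,e]$ and $[e,D_0]=\sum_j\la^j\p_{u_j}$. So $(N)$ holds with
$s=3=k$ and $\upsilon=\langle\p_\la\rangle$.

Next, let $\Pi_i$ consist of the vectors $\sum z^bD_b$ annihilated by
$\ka,\p_\la\ka,\dots,\p_\la^i\ka$. For a section of $\Pi$ we have
$[\p_\la,\sum z^bD_b]=\sum(\p_\la z^b)D_b$. The Wronskian of the $\ka_b$ equals $72\la^2\ne0$ at
$x=0$, so this flag satisfies $(R_+)$.

Finally, $L=\CC_\E+\langle\p_{w_0},\dots,\p_{w_8}\rangle$ and $[\p_{w_j},D_0]=\p_{u_j}$ for
$j\le4$. Thus $L^{(1)}=\CC_1$, which is $(G)$. Condition $(G')$ fails, since $L$ has rank 14 and
$\CC_2$ has rank 15.

The field $X=\p_{x_2}-T_2+\la^2T_0$ is tangent to $\E$. It satisfies $[X,T_i]=0$ and
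$[\p_\la,X]=2\la T_0$, so it preserves $\langle T_0,\dots,T_4,\p_\la\rangle$, whose intersection
with $T\E$ is $\CC_\E$. So $X$ is an internal symmetry. The form $\theta$ is the restriction of
$du-\sum_iu_i\,dx_i$, and therefore $\theta(X)=-u_2$. This is not a function on $J^1$, whose
coordinates are $x_b$, $u$ and $u_b+h_bu_2$. As in the proof of Theorem \ref{T3}, the map
\eqref{LB} is not onto.

\end{document}
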